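# A short deterministic proof for separable linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Goranci, Li, Sachdeva and Ye showed that a linear program with $m$ variables and an $n^\alpha$-separable constraint matrix can be solved to high accuracy in randomized time $\widetilde O(m+m^{1/2+2\alpha})$. We give a short proof that includes the analysis of the interior point method. It uses no soft-max potential, no sketching and no lazily accumulated updates, and the algorithm is deterministic. The same argument gives time $\widetilde O(m\tau^{3/2})$ for treewidth $\tau$.

## 1. Introduction

Consider the linear program
$$\mathrm{OPT}=\min\{c^\top x:\ Ax=b,\ l\le x\le u\},$$
where $A\in\mathbb R^{n\times m}$ has rank $n$. Put $L=\|c\|_2$ and $R=\|u-l\|_2$. We are given $r>0$ such that some unknown $x_\circ$ satisfies $Ax_\circ=b$ and $l+r\le x_\circ\le u-r$. For $0<\varepsilon\le1/2$, an *$\varepsilon$-solution* is an exactly feasible $x$ with $c^\top x\le \mathrm{OPT}+\varepsilon LR$. As in [1], time counts arithmetic operations. The notation $\widetilde O$ hides powers of $\log m$.

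The *dual graph* of $A$ has the rows as vertices and the supports of the columns as hyperedges. For a set $H$ of columns, let $V(H)$ be the union of their supports, and let $n_H=|V(H)|$. The dual graph is *$n^\alpha$-separable* if there are constants $C$ and $\beta<1$ such that every $V(H)$ has a partition $X,Y,Z$ with
$$|X|,|Y|\le\beta n_H,\qquad |Z|\le Cn_H^\alpha,$$
in which no column of $H$ meets both $X$ and $Y$. Let $T(n_H)$ bound the time to find such a partition, where $T(n)/n$ is nondecreasing.

Two standard conventions are made explicit here: separability applies to subgraphs, and $T$ grows regularly. Both are used in [1, Lemma 5.1]; see also [2, 5]. Unlike [1], we do not need separators for weighted vertices.

**Theorem 1** (main theorem of [1], now deterministic). *If the dual graph is $n^\alpha$-separable with $\alpha\in[0,1]$, then an $\varepsilon$-solution can be computed in time*
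$$\widetilde O\Big((m+m^{1/2+2\alpha})\log\frac{R}{r\varepsilon}+T(n)\Big).$$
*Apart from the given separator routine, the algorithm is deterministic.*

### Previous results

Here we omit the factor $\log(R/r\varepsilon)$, and $\omega$ is the matrix multiplication exponent. Nested dissection [9, 10] inside a classical interior point method gives time $\widetilde O(\sqrt m(m+m^{\alpha\omega}))$. The randomized bound of [1] is the best I know, and I know of no simpler proof of it.

That proof extends the planar flow algorithm of [2]. It imports the robust interior point method of [3], which builds on [7, 8]. Lee and Vempala [6] give a streamlined account of that method.

For treewidth $\tau$, the known bounds are $\widetilde O(m\tau^2)$ [3] and $\widetilde O(m\tau^{(\omega+1)/2})$ [4, 1]. Both are randomized.

### What is new

| In [1] | Here |
|---|---|
| Imported robust method with a soft-max potential | Each coordinate takes its own Newton step, analyzed by one induction |
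| Tree operators and inverse tree operators that lazily accumulate steps | Not needed, since the iterate solves the current linear system |
| Random sketches and rejection sampling | One exact identity, (9) |
| Boundary-balanced trees and a case analysis of costs | Plain recursion, Minkowski and Cauchy–Schwarz |
| Imported two-phase initialization | One penalty program with an explicit starting point |

We prove a more general statement. A *column tree* is a binary tree of height $O(\log m)$ whose nodes are nonempty sets of columns. Its root is $[m]$, and each non-leaf $H$ is partitioned by its children $H_1,H_2$. The *boundary* of $H$ is $\partial H=V(H)\cap V([m]\setminus H)$. The other rows of $V(H)$ are *interior* to $H$. Define
$$\Lambda=\Big(\sum_{H}|\partial H|^4+\sum_{\text{leaves }H}|H|^4\Big)^{1/2}.$$

**Theorem 2.** *Given a column tree, an $\varepsilon$-solution can be computed deterministically in time $\widetilde O(\sqrt m\,\Lambda\log(R/r\varepsilon))$.*

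**Corollary 3.** *Given a tree decomposition of the dual graph with width $\tau\ge1$ and $O(n)$ bags, an $\varepsilon$-solution can be computed deterministically in time $\widetilde O(m\tau^{3/2}\log(R/r\varepsilon))$.*

The corollary improves the bound of [4, 1] unless $\omega=2$.

Beyond textbook facts, we use one result: $q\times q$ matrices can be multiplied, and nonsingular ones inverted, in $O(q^{5/2})$ operations [11, 12]. Cutting into $\kappa\times\kappa$ blocks, for $1\le\kappa\le f$, shows that a matrix product with dimensions $O(f),O(f),O(\kappa)$ in any order costs
$$O(f^2\sqrt\kappa).\tag{1}$$

**Borrowed ideas.** Lazy weight updates go back to Karmarkar [13], and dyadic update schedules appear in [2, 3, 6]. Passing low-rank updates up a tree of Schur complements is from [1]. Leaves that hold many columns are from [4, 5]. Storing the right-hand side inside the matrix is in the spirit of [14], and old versions are kept by path copying [15]. Individual step lengths resemble multirate integration [16]. Selective relinearization with pruned back-substitution is used in iSAM2 [17].

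## 2. Centering with individual Newton steps

Let $N$ be the least power of two with $N^2\ge m$, and put
$$\lambda=1+\log_2N,\qquad \theta=\frac1{288\lambda^4},\qquad \gamma=6\theta\sqrt\lambda .$$
We are given positive vectors $x^0,s^0\in\mathbb R^m$ with $|x^0_is^0_i-1|\le\theta$ for all $i$. Call $(x,s)$ *admissible* if $x-x^0\in\ker A$ and $s-s^0\in\operatorname{im}A^\top$. We want a positive admissible pair with $|x_is_i-1|\le\theta/4$ for all $i$.

Time runs from $0$ to $N$. Put
$$d(k)=\gcd(k,N),\qquad k^-=k-d(k),\qquad k^+=k+d(k).$$
Thus $0^+=N$, and for $k\ge1$ we get $k^-$ by deleting the lowest 1 in the binary expansion of $k$. For $0\le a<N$, binary expansions show that $a^+\le N$ and
$$\begin{aligned}a<k<a^+&\ \Longrightarrow\ d(k)\le d(a)/2\ \text{ and }\ k^-\ge a,\\ a>0&\ \Longrightarrow\ (a^+)^-<a.\end{aligned}\tag{2}$$

A coordinate that is *restarted* at time $a$ begins a Newton step for the equation $x_is_i=1$, spread evenly over $[a,a^+]$. If it moves too far, it is restarted early. We write $I_a$ for the set of coordinates restarted at time $a$.

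**Procedure Center.** Set $I_0=[m]$. For $k=1,\dots,N$:

1. For each $i$, let $a=a(i,k)$ be the last time before $k$ with $i\in I_a$. Put $w_i=x_i^a/s_i^a$.
2. Let $(x^k,s^k)$ be the admissible pair that satisfies, for all $i$,
$$s_i^a(x_i^k-x_i^a)+x_i^a(s_i^k-s_i^a)=\frac{k-a}{d(a)}\,(1-x_i^as_i^a).\tag{3}$$
3. Put $D_k=\bigcup_{k^-<j<k}I_j$ and
$$I_k=D_k\cup\{i:\ (x_i^k-x_i^{k^-})^2/w_i>\gamma^2\}.$$

Return $(x^N,s^N)$.

The intermediate iterates will never be written out in full. To see that they exist, write $s^k=s^0-A^\top y^k$ and let $A_i$ be column $i$ of $A$. Then (3) is equivalent to
$$x_i^k-x_i^0=w_i\,(A_i^\top y^k+p_i+kq_i),\tag{4}$$
where
$$q_i=\frac{1-x_i^as_i^a}{d(a)\,x_i^a},\qquad p_i=s_i^a-s_i^0+\frac{x_i^a-x_i^0}{w_i}-aq_i .$$
The condition $A(x^k-x^0)=0$ is now a linear system for $y^k$ with matrix $AWA^\top$, where $W=\operatorname{diag}(w)$. This matrix is positive definite whenever the earlier iterates are positive. Note that $w_i,p_i,q_i$ change only when $i$ is restarted.

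**Lemma 4.** *For $0\le k\le N$ we have $x^k,s^k>0$ and $|I_k|\le d(k)^2$, and for all $i$,*
$$|x_i^ks_i^k-1|\le\theta+\frac\theta\lambda\log_2\frac N{d(k)}\le2\theta .$$
*Moreover, $|x_i^Ns_i^N-1|\le\theta/4$ for all $i$.*

*Proof.* The case $k=0$ holds by assumption. Let $k\ge1$ and assume the claims for earlier times.

Every $a=a(i,k)$ satisfies $k\le a^+$. This is trivial for $a=0$, and for $a>0$ it follows because (2) gives $I_a\subseteq D_{a^+}\subseteq I_{a^+}$. Also, $\sqrt{x_i^as_i^a}\ge2/3$ by induction.

*Steps are short.* Equation (3) also holds with $k-1$ in place of $k$ and the same $a$; if $a=k-1$, it reads $0=0$. Subtract the two equations and divide by $\sqrt{x_i^as_i^a}$. With $\Delta x=x^k-x^{k-1}$ and $\Delta s=s^k-s^{k-1}$, we get
$$\big|\Delta x_i/\sqrt{w_i}+\sqrt{w_i}\,\Delta s_i\big|\le 3\theta/d(a).$$
Now square and sum over $i$. Admissibility gives $\Delta x^\top\Delta s=0$, so
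$$\sum_i\frac{(\Delta x_i)^2}{w_i}\le\sum_{a:\ a<k\le a^+}|I_a|\,\frac{9\theta^2}{d(a)^2}\le9\theta^2\lambda=\frac{\gamma^2}4 .\tag{5}$$
The middle sum has at most $\lambda$ terms: $d(a)$ takes $\lambda$ possible values $d$, and $[k-d,k)$ contains only one multiple of $d$. The bound (5) likewise holds for every earlier step, with that step's weights.

*Few coordinates restart.* A coordinate outside $D_k$ has the same weight in all of the steps $k^-+1,\dots,k$. So (5) and the triangle inequality give
$$\sum_{i\notin D_k}\frac{(x_i^k-x_i^{k^-})^2}{w_i}\le\frac{\gamma^2d(k)^2}4 .\tag{6}$$
Hence $|I_k\setminus D_k|\le d(k)^2/4$. For each power of two $d<d(k)$, exactly $d(k)/(2d)$ times $j\in(k^-,k)$ have $d(j)=d$. Summing over these $d$,
$$|D_k|\le\sum_d\frac{d(k)}{2d}\,d^2\le\frac{d(k)^2}2 .\tag{7}$$
Thus $|I_k|\le d(k)^2$.

*The Newton error is small.* Fix $i$, let $a=a(i,k)$, and put
$$\xi=(x_i^k-x_i^a)/\sqrt{w_i},\qquad \eta=\sqrt{w_i}\,(s_i^k-s_i^a).$$
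By (2), iterating $j\mapsto j^-$ from $k-1$ reaches $a$. This takes at most $\lambda-1$ hops, since each hop deletes a binary 1. Each hop starts at a time $j\in(a,k)$, when $i\notin I_j$, so it changes $x_i$ by at most $\gamma\sqrt{w_i}$. Using (5) for the step from $k-1$ to $k$, we obtain $|\xi|\le\lambda\gamma$.

By (3), $|\xi+\eta|\le3\theta\le\lambda\gamma$. Therefore
$$|\xi|,|\eta|\le2\lambda\gamma<2/3,\qquad |\xi\eta|\le2\lambda^2\gamma^2=\frac\theta{4\lambda}.$$
It follows that $x_i^k/\sqrt{w_i}=\sqrt{x_i^as_i^a}+\xi$ and $\sqrt{w_i}\,s_i^k=\sqrt{x_i^as_i^a}+\eta$ are positive. Finally, (3) gives
$$x_i^ks_i^k-1=\Big(1-\frac{k-a}{d(a)}\Big)(x_i^as_i^a-1)+\xi\eta .$$
If $k=a^+$, which is forced when $k=N$, the first term vanishes and the error is at most $\theta/4$. Otherwise $d(k)\le d(a)/2$ by (2). The claimed bound at time $k$ then exceeds the bound at time $a$ by at least $\theta/\lambda$, which absorbs $\xi\eta$. ∎

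## 3. Running Center on a column tree

**Lemma 5.** *Given a column tree, the output of Center can be computed in time $\widetilde O(\sqrt m\,\Lambda)$.*

*Proof.* Put $f_H=2+|\partial H|+|H|$ if $H$ is a leaf, and $f_H=2+|\partial H_1|+|\partial H_2|$ otherwise. Then $\sum_Hf_H^4=O(\Lambda^2)$.

The rows interior to $H$ are linearly independent and supported on $H$, so there are at most $|H|$ of them. In particular, $A$ has at most $\sum_{\text{leaves}}f_H^2=O(\sqrt m\,\Lambda)$ nonzeros. We can therefore afford to find all boundaries by counting nonzeros at each depth.

**Versions.** In $\mathbb R^{n+2}$, put
$$g_i=(A_i,p_i,q_i),\qquad z^k=(y^k,1,k),\qquad G_H=\sum_{i\in H}w_ig_ig_i^\top .$$
*Version $j$* is the data $(w_i,g_i)_{i\in[m]}$ just after the restarts at time $j$. By (4) and $A(x^k-x^0)=0$,
$$x_i^k-x_i^0=w_ig_i^\top z^k\ \text{ for all }i,\qquad\text{and the first $n$ entries of }G_{[m]}z^k\text{ vanish.}\tag{8}$$
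This holds in version $k-1$. It also holds in version $k$, because (3) reads $0=0$ when $a=k$.

**Elimination.** Let $\bar\partial H=\partial H\cup\{n+1,n+2\}$. Let $F_H$ be the set of rows that are interior to $H$ but not to a child of $H$. In each version, node $H$ stores three matrices:

- $M_H$, which is $G_H$ at a leaf and $S_{H_1}+S_{H_2}$ otherwise;
- $P_H$, the inverse of the $F_H\times F_H$ block of $M_H$, padded with zeros;
- $S_H=M_H-M_HP_HM_H$.

This is block Gaussian elimination. Neither child touches the other's interior, so $S_H$ is the Schur complement left after eliminating the interior of $H$ from $G_H$. The interior block of $G_H$ is a principal submatrix of $AWA^\top$, so all pivot blocks are positive definite.

The matrix $S_H$ is supported on $\bar\partial H$. The matrix $M_H$ is supported on $F_H\cup\bar\partial H$, which has at most $f_H$ elements. We store only these blocks. By (1), computing a node from its children (or from its columns, at a leaf) costs $O(f_H^2\sqrt{\min(f_H,|H|)})$.

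Suppose $z=z^k$ satisfies (8) in a given version. We claim that for every $H$,
$$P_HM_Hz=0\qquad\text{and}\qquad S_Hz=G_Hz.$$
Indeed, by induction from the leaves, $M_Hz=G_Hz$. On $F_H$ this vector agrees with $G_{[m]}z$, so it vanishes there. Both claims follow.

The first claim is the back-substitution formula $z|_{F_H}=-P_HM_H(z|_{\bar\partial H})$. Given $z$ on $\bar\partial H$, it lets us *open* $H$ in time $O(f_H^2)$. At a non-leaf, opening computes $z$ on $\bar\partial H_1$ and $\bar\partial H_2$. At a leaf, it computes $x_i^k$ and $s_i^k$ for all $i\in H$.

**Finding $I_k$.** If $H\cap D_k=\emptyset$, then versions $k-1$ and $k^-$ agree on $H$. With $\zeta=z^k-z^{k^-}$, equation (8) and the second claim give
$$\sum_{i\in H}\frac{(x_i^k-x_i^{k^-})^2}{w_i}=\zeta^\top G_H\zeta=\zeta^\top S_H\zeta .\tag{9}$$
So the total movement inside $H$ can be read exactly from its boundary.

Descend from the root, computing $z^k$ in version $k-1$ and $z^{k^-}$ in version $k^-$. At the root their boundary values are just $(1,k)$ and $(1,k^-)$. On reaching a node $H$, open it in both versions if it meets $D_k$ or if $\zeta^\top S_H\zeta>\gamma^2$. Otherwise skip its subtree. The cost of testing a child is within the cost of opening its parent.

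By (9), every node that meets $I_k$ is opened. We thus obtain $I_k$ and the new data of its coordinates. Nodes of equal depth are disjoint, so by (6), (7) and (9), at most $d(k)^2$ nodes are opened at each depth.

**Creating version $k$.** Working upward, make new copies of the nodes that meet $I_k$. Share all other subtrees with version $k-1$. Old versions then remain available, and a node meets $D_k$ exactly when its current copy was made after time $k^-$.

Let $\kappa=|H\cap I_k|\ge1$. Drop the subscript $H$, and use primes for new matrices. We show how to compute $M',P',S'$ in time $O(f_H^2\sqrt\kappa)$, together with a factorization of $S'-S$ of inner dimension at most $2\kappa$.

If $\kappa\ge f_H$, recompute the node and use the trivial factorization. Otherwise write $M'-M=UQ$ with inner dimension at most $2\kappa$. At a leaf, this comes from removing $\kappa$ rank-one terms and adding $\kappa$ new ones. At a non-leaf, concatenate the children's factorizations. Then
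$$P'=P-PU(\mathrm{Id}+QPU)^{-1}QP,\qquad S'-S=(U-M'P'U)(Q-QPM).$$
The first formula is Woodbury's identity. The second holds because $S'P=0$ and $P'S=0$, so that
$$(\mathrm{Id}-M'P')(M'-M)(\mathrm{Id}-PM)=S'(\mathrm{Id}-PM)-(\mathrm{Id}-M'P')S=S'-S .$$
By (1), both formulas can be evaluated in time $O(f_H^2\sqrt\kappa)$.

**Total cost.** By Cauchy–Schwarz, the cost of step $k$ is at most a constant times
$$\sum_{H\text{ opened}}f_H^2\sqrt{1+|H\cap I_k|}\ \le\ \Big(\sum_Hf_H^4\Big)^{1/2}\Big(\sum_{H\text{ opened}}(1+|H\cap I_k|)\Big)^{1/2}.$$
Each depth contributes at most $2d(k)^2$ to the last sum, so step $k$ costs $\widetilde O(\Lambda\,d(k))$.

Building version $0$, and opening every node at time $N$ to produce the output, cost $O(\sum_Hf_H^2\sqrt{|H|})$. By the same inequality this is $\widetilde O(\Lambda\sqrt m)$. Since $\sum_{k=1}^Nd(k)\le\lambda N=\widetilde O(\sqrt m)$, the lemma follows. ∎

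With $W=\mathrm{Id}$, the same elimination is a block triangular factorization of $AA^\top$. So one linear system with matrix $AA^\top$ can also be solved in time $\widetilde O(\sqrt m\,\Lambda)$.

## 4. Proof of Theorem 2

We may assume $c\ne0$, since otherwise any nonzero objective can be substituted. Rescale so that $L=R=1$; now $r$ denotes the original ratio $r/R$. Let $\theta$ be the parameter of Section 2 for $4m$ columns, and put
$$\delta=\varepsilon r/2,\qquad l'=l+\delta,\qquad u'=u-\delta,\qquad K=4/(\theta\delta).$$

**A penalty program.** For $v=(v_1,v_2,v_3,v_4)\in(\mathbb R^m_{\ge0})^4$, minimize $(K+c,\,K-c,\,K,\,K)^\top v$ subject to
$$A(v_1-v_2)=b-Al',\qquad v_1-v_2+v_3-v_4=u'-l'.$$
Here scalars stand for constant vectors. A feasible $v$ represents the point $x=l'+v_1-v_2=u'-v_3+v_4$, which satisfies $Ax=b$.

Conversely, every solution of $Ax=b$ has a representation. The cheapest one costs
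$$c^\top(x-l')+K\|x-l'\|_1+K\|u'-x\|_1=c^\top x+2K\,e(x)+\text{const},\tag{10}$$
where $e(x)$ is the $\ell_1$ distance from $x$ to the box $[l',u']$.

The new constraint matrix has full row rank. In the column tree, replace each column by its four new columns. Every new row is interior to a leaf, so boundaries are unchanged and $\Lambda$ grows by at most a constant factor.

**Starting point.** Compute the projection $\hat x=l'+A^\top(AA^\top)^{-1}(b-Al')$ of $l'$ onto $\{Ax=b\}$. Then $\|\hat x-l'\|_2\le\|x_\circ-l'\|_2\le1$, and hence $\|u'-\hat x\|_2\le2$. Take
$$v=(K+\hat x-l',\ K,\ K+u'-\hat x,\ K),\qquad s=(K+c,\ K-c,\ K,\ K).$$
The vector $v$ is feasible, and $s$ is the slack of the dual solution $0$. Both are positive. With $t=K^2$, each coordinatewise product of $v$ and $s/t$ is within $3/K+2/K^2\le\theta$ of $1$.

**Path following.** Run Center on $(v,s/t)$ and multiply the second output by $t$. By Lemma 4, the new pair is positive and primal–dual feasible, and its products lie in $t(1\pm\theta/4)$. Replace $t$ by $t/(1+\theta/2)$. The products now lie in $t(1\pm\theta)$, so we can repeat.

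After $O(\theta^{-1}\log(K^2m/\varepsilon))=\widetilde O(\log(1/r\varepsilon))$ rounds we have $t\le\varepsilon/(16m)$. The duality gap is then $v^\top s\le8mt\le\varepsilon/2$. Output the point $x$ represented by $v$. Lemma 5 gives the claimed running time.

**Correctness.** Let $x^*$ be optimal for the original program, and put $x'=(1-\varepsilon/2)x^*+(\varepsilon/2)x_\circ$. Then $Ax'=b$, $e(x')=0$ and $c^\top x'\le\mathrm{OPT}+\varepsilon/2$. By weak duality and (10),
$$c^\top x+2K\,e(x)\le c^\top x'+\varepsilon/2\le\mathrm{OPT}+\varepsilon .$$
This proves the objective bound.

For feasibility, note that $c^\top(x'-x)\le\|x'-x\|_2\le1+e(x)$. The first inequality above therefore gives $(2K-1)e(x)\le2$. Hence $e(x)\le2/K\le\delta$, and so $l\le x\le u$. ∎

## 5. Building the tree

For a non-leaf $H$, let $\sigma_H=|V(H_1)\cap V(H_2)|$. A boundary row of a child is either shared by both children, or belongs to $\partial H$ and to that child only. Thus
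$$|\partial H_1|+|\partial H_2|\le|\partial H|+2\sigma_H .\tag{11}$$

### Proof of Theorem 1

If $\alpha=1$, apply Theorem 2 to the one-node tree, which has $\Lambda=m^2$.

Let $\alpha<1$. Fix constants $\beta'<1$ and $n_0\ge1$ such that $\beta\nu+C\nu^\alpha\le\beta'\nu$ for all $\nu>n_0$. Call $H$ *large* if $n_H>n_0$. Starting from $[m]$, split recursively as follows.

- If $H$ is large, compute $X,Y,Z$. Let $H_1$ be the columns of $H$ that meet $X$, and let $H_2$ be the rest. Then $V(H_1)\subseteq X\cup Z$ and $V(H_2)\subseteq Y\cup Z$. So $\sigma_H\le Cn_H^\alpha$, and each child has at most $\beta'n_H$ rows. In particular, neither child is all of $H$.
- If $H$ is not large and $|H|>1$, halve it arbitrarily. Then $\sigma_H\le n_0$.

The height is $O(\log m)$. Each leaf is a single column with at most $n_0$ nonzeros.

We claim that the large nodes at any one depth satisfy $\sum n_H=O(n)$. Give the root mass $n$, and let each large node divide its mass between its children in proportion to $n_{H_1}$ and $n_{H_2}$. From parent to child, the ratio of rows to mass is multiplied by
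$$(n_{H_1}+n_{H_2})/n_H\le1+Cn_H^{\alpha-1}.$$
Along a path of large nodes $n_H$ decreases geometrically, so the product of these factors is $O(1)$. The masses at one depth sum to at most $n$, which proves the claim.

Since $T(n_H)\le n_HT(n)/n$, the claim shows that the tree is built in time $\widetilde O(m+T(n))$. It also shows that, at each depth,
$$\sum_H\sigma_H^4=O\Big(m+\sum_{H\text{ large}}n_H^{4\alpha}\Big)=O(m+n^{4\alpha}).$$

Let $B_j$ be the $\ell_4$ norm of the boundary sizes at depth $j$. Then $B_0=0$, and (11) together with Minkowski's inequality gives
$$B_{j+1}\le B_j+O(m^{1/4}+n^\alpha).$$
Therefore $\Lambda^2=m+\sum_jB_j^4=\widetilde O(m+n^{4\alpha})$, and
$$\sqrt m\,\Lambda=\widetilde O(m+\sqrt m\,n^{2\alpha}).$$
Since $n\le m$, Theorem 2 completes the proof. ∎

### Proof of Corollary 3

The rows of each column lie in a common bag. To find one, root the decomposition and take the deepest of the topmost bags of those rows. Attach the column to that bag as a pendant leaf. Duplicate bags to make all degrees at most three, delete branches without columns, and suppress vertices of degree two. In the resulting tree the leaves are the columns, and the columns on the two sides of any edge share at most $\tau+1$ rows.

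Such a tree has an edge with at least a third of the leaves on each side, and this edge can be found in linear time. Cut it and recurse on both sides, stopping when at most $\tau$ columns remain.

This gives a column tree with $O(m/\tau)$ nodes and $\sigma_H\le\tau+1$. By (11), every boundary has size $O(\tau\log m)$. Hence $\Lambda^2=\widetilde O(m\tau^3)$, and Theorem 2 applies. ∎
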